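\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Un}{\mathbin{\mathsf U}}
\newcommand{\Si}{\mathbin{\mathsf S}}
\newcommand{\Up}{\mathord{\uparrow}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\HAck}{\mathbf F_{\omega^\omega}}
\newcommand{\Kmn}{\mathsf{K4}^m_n}
\newcommand{\lo}{\vartriangleleft}
\newcommand{\ti}{\blacktriangleleft}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Kruskal Decision Procedure and a Hyper-Ackermannian Lower Bound
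for Since and Until over Transitive Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the temporal logic of Since and Until over transitive frames,
equivalently over strict partial orders, is decidable, but not in primitive
recursive or even multiply recursive time. Its complexity had been left open
between \textsc{ExpTime} and \textsc{2ExpTime}. Our lower bound refutes the
published upper bound, which was also the only argument for decidability known
to us.

The decision procedure works on finite labelled trees, although the logic has
no tree model property. We give a complete refutation calculus whose rules copy
subtrees and remain applicable when edges are stretched into paths. Kruskal's
theorem makes the resulting embedding order a well-quasi-order, and a
finite-support lemma makes backward application of the rules effective.
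Saturation then computes a finite basis of the refutable trees.

The lower bound is a reduction from lossy channel systems and uses Until alone.
The same reduction applies to the pretransitive modal logics
$\mathsf K\oplus\Box^mp\to\Box^np$ with $2\leq m<n$. None of them has a multiply
recursive decision procedure or a multiply recursive bound on the size of
countermodels.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 03B44; Secondary 03B25, 03B45, 68Q17.

\smallskip
\noindent\textbf{Keywords.}
Temporal logic, Since and Until, decidability, well-quasi-orders, Kruskal's
theorem, pretransitive modal logic.

\section{Introduction}

Kamp's connectives Since and Until describe what happens between two points of
time~\cite{Kamp}. The formula $B\Un A$ is true at $x$ when
\[
 \exists z\,\bigl(x<z\ \&\ z\Vdash A\ \&\
   \forall y\,(x<y<z\Rightarrow y\Vdash B)\bigr),
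\]
and $B\Si A$ is its mirror image. Burgess axiomatised these connectives over
linear time~\cite{Burgess}, and Xu extended his method to non-linear
frames~\cite{Xu}. We study the decision problem when the only assumption on $<$
is transitivity.

The neighbouring cases are well understood. Over arbitrary frames,
satisfiability is in \textsc{ExpTime}~\cite{ABM}. Until over linear orders is
\textsc{PSpace}-complete~\cite{Reynolds}. Mundhenk, Schneider, Schwentick and
Weber obtain \textsc{ExpTime}-completeness over transitive trees~\cite{MSSW}.
For the class of all transitive frames they prove \textsc{ExpTime}-hardness and
state a \textsc{2ExpTime} upper bound, even with nominals, leaving the exact
complexity open.

That upper bound does not hold. We show in Theorem~\ref{thm:until-hard} that
satisfiability is hard for the hyper-Ackermannian class $\HAck$, already without
Since and without nominals. The argument of~\cite{MSSW} passes through guarded
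fixed-point logic, where the transitive closure of a relation is not an
admissible guard. Decidability itself therefore needs a proof, and
Theorem~\ref{thm:main} provides one.

The lower bound also bears on an old family of unimodal logics. Write $\Kmn$ for
$\mathsf K\oplus\Box^mp\to\Box^np$, the logic of frames with
$R^n\subseteq R^m$. Gabbay treated $m=1$ by filtration~\cite{Gabbay}, and
Knudstorp recently proved the finite model property for
$m>n>1$~\cite{Knudstorp}. The range $2\leq m<n$ belongs to Problem~11.2
of~\cite{CZ}; the results of Kudinov and Shapirovsky~\cite{KS} and of
Dvorkin~\cite{Dvorkin} concern related logics with stronger axioms. We know of no
earlier non-elementary lower bound in this range. Theorem~\ref{thm:modal-hard}
shows that every such $\Kmn$ is $\HAck$-hard. Thus no filtration or selection
with a primitive recursive bound can work, even for
$\mathsf K\oplus\Box\Box p\to\Box\Box\Box p$.

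Both problems owe their difficulty to one phenomenon. A negated Until formula,
like the condition $R^3\subseteq R^2$, may demand a point between two existing
points, however far apart they are. The new point creates further pairs, which
have demands of their own.

For decidability we use the method by which Piazza decided the intuitionistic
modal logic $\mathsf{IK4}$~\cite{Piazza}. He orders nested sequents by an
embedding that stretches edges, shows that provability is upward closed, and
obtains finite bases from Kruskal's theorem~\cite{Kruskal}. A finite-support
lemma then allows the bases to be computed backwards, as for well-structured
transition systems~\cite{FS}.

Three things have to be added here. First, inserting points between existing
ones does not produce a tree. Our rules copy the subtree of the later point
instead, and the completeness proof recovers a partial order from directed sets
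of trees. Second, the same forward trees must account for Since; this is done by
a rule that supplies a new root. Third, an edge that witnesses $B\Un A$ cannot be
stretched freely, because the added points must satisfy $B$. We distinguish
tight from loose edges and give each witnessing interval its own copies of its
endpoints. The embedding order then needs only a two-level gap condition.

\section{Semantic and proof-theoretic setting}

Formulae are given by
\[
 A::=p\mid\top\mid\neg A\mid A\wedge A\mid A\Un A\mid A\Si A.
\]
A transitive model consists of a non-empty set $W$, a transitive relation $<$ on
$W$, not necessarily irreflexive, and a valuation. The clause for $\Un$ was
displayed above, and
\[
 x\Vdash B\Si A\iff\exists z\,\bigl(z<x\ \&\ z\Vdash A\ \&\
   \forall y\,(z<y<x\Rightarrow y\Vdash B)\bigr).
\]
We put $\Diamond A=\top\Un A$ and $\Box A=\neg\Diamond\neg A$.

\medskip
\noindent\emph{Example.}
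Consider
\[
 \Diamond p\wedge\neg(\neg q\Un p)\wedge\neg(\neg r\Un p)
 \wedge\Box(q\to\neg r\wedge\Box\neg r)\wedge\Box(r\to\Box\neg q).
\]
If this holds at $x$, there is a later point $z$ satisfying $p$. Between $x$ and
$z$ lie a point satisfying $q$ and a point satisfying $r$, and these two are
distinct and incomparable. The formula is satisfiable in a four-element partial
order, but in no tree. The trees below are therefore proof objects and not
models.

\subsection{Types and demands}

Fix formulae $A_0$ and $H$. An \emph{$H$-model} is a transitive model in which
$H$ is true everywhere. We shall decide whether $A_0$ is true at some point of
some $H$-model. Ordinary satisfiability is the case $H=\top$.

Let $\Phi$ consist of $\top$ and the subformulae of $A_0$ and $H$. A
\emph{type} is a set $a\subseteq\Phi$ that contains $\top$ and $H$ and respects
the Boolean connectives within $\Phi$. A point $x$ of an $H$-model has the type
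$\tp(x)=\{A\in\Phi:x\Vdash A\}$. The \emph{demands} of a pair of types are
\begin{align*}
 D(a,b)={}&\{B: B\Un A\in\Phi\setminus a\text{ for some }A\in b\}\\
   {}\cup{}&\{B: B\Si A\in\Phi\setminus b\text{ for some }A\in a\}.
\end{align*}
By the truth clauses,
\begin{equation}\label{eq:demand}
 x<z\ \&\ B\in D(\tp(x),\tp(z))
 \quad\Longrightarrow\quad
 \exists y\,(x<y<z\ \&\ y\nVdash B).
\end{equation}

\subsection{The refutation calculus}

A \emph{label} is a triple $(a,C,s)$ consisting of a type $a$, a \emph{guard}
$C\in\Phi$, and a \emph{sign} $s\in\{-1,0,1\}$. We abbreviate $(a,\top,0)$ to
$a^0$ and $(a,\top,-1)$ to $a^-$. Nodes of sign $0$ stand for points. Nodes of
signs $1$ and $-1$ serve as copies of the left and right endpoints of a
witnessing interval.

A \emph{tree} is a finite rooted tree with a label at each node and with each
edge marked \emph{loose} or \emph{tight}. We write $a_u$ and $s_u$ for the type
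and sign of a node $u$, $T_u$ for the subtree at $u$, and $|T|$ for the number of
nodes. Write $u\prec v$ if $u$ is a proper ancestor of $v$, and $u\ll v$ if in
addition all edges between them are tight.

The trees $\ell[T]$ and $\ell\langle T\rangle$ are obtained by joining a new root
with label $\ell$ to the root of $T$, by a loose and a tight edge respectively. A
label also denotes the one-node tree carrying it. If the root of $T$ has type
$b$, put
\[
 G_C(a,T)=(a,C,1)\bigl\langle\, b^-[T]\,\bigr\rangle.
\]

An \emph{inference} has a conclusion $T$, one or two \emph{active} nodes of $T$,
and a finite family of premises. There are four rules.
\begin{description}[leftmargin=3.2em,style=sameline]
\item[(L)] Let $u\prec v$ both have sign $0$, and let $B\in D(a_u,a_v)$. For each
type $c$ with $B\notin c$ there is a premise, obtained from $T$ by attaching a
copy of $c^0[T_v]$ to $u$ by a loose edge.
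\item[(T)] Let $u\ll v$, let $B\in D(a_u,a_v)$, and let $C$ be the guard of $u$.
For each type $c$ with $C\in c$ and $B\notin c$ there is a premise, obtained from
$T$ by attaching a copy of $(c,C,0)\langle T_v\rangle$ to $u$ by a tight edge.
\item[(U)] Let $u$ have sign $0$, and let $C\Un A\in a_u$. For each type $b$ with
$A\in b$ there is a premise, obtained from $T$ by attaching $G_C(a_u,b^0)$ to $u$
by a loose edge.
\item[(S)] Let $v$ have sign $0$, and let $C\Si A\in a_v$. For each type $a$ with
$A\in a$, the tree $a^0[G_C(a,T_v)]$ is a premise.
\end{description}
The \emph{refutable} trees form the least set that contains the conclusion of an
inference whenever it contains all its premises. No separate axioms are needed,
since an inference may have no premises. For instance, suppose that $u\prec v$
have sign $0$, that $\Diamond p\in\Phi\setminus a_u$, and that $p\in a_v$. Then
$\top\in D(a_u,a_v)$, and no type omits $\top$.

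\subsection{Semantics of trees}

A \emph{realisation} of $T$ in an $H$-model is a map $h$ from nodes to points
such that $\tp(h(u))=a_u$ for all $u$, and
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item if $u\prec v$, then either $h(u)<h(v)$, or $h(u)=h(v)$ and $s_u<s_v$;
\item if $u\ll v$, then $h(u)<h(v)$, and the guard of $u$ is true at every $y$
with $h(u)<y<h(v)$.
\end{enumerate}
The condition in (R1) is transitive, so it suffices to check it on edges.

\begin{theorem}[Soundness]\label{thm:sound}
A refutable tree has no realisation.
\end{theorem}

\begin{proof}
We show that if $h$ realises the conclusion of an inference, then some premise
has a realisation. Old nodes keep their values, and each copied node receives the
value of its original.

For (L), the active nodes have equal signs, so $h(u)<h(v)$. Take $y$
from~\eqref{eq:demand}, choose the premise for $c=\tp(y)$, and send the new node
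to $y$. Both new edges satisfy (R1), and every tight path is an old path or a
copy of one.

For (T), choose $y$ in the same way. By (R2), $y\Vdash C$, so there is a premise
for $\tp(y)$. Send the new node to $y$. To check (R2), let $u'$ be $u$ or satisfy
$u'\ll u$, and let $v'$ be $v$ or satisfy $v\ll v'$. There are three new kinds of
tight path. The path from $u'$ to the copy of $v'$ is covered by $u'\ll v'$ in
$T$. For the path from $u'$ to the new node, every point between $h(u')$ and $y$
lies between $h(u')$ and $h(v)$, and so satisfies the guard of $u'$. For the path
from the new node to the copy of $v'$, every point between $y$ and $h(v')$ lies
between $h(u)$ and $h(v')$, and so satisfies $C$.

For (U), put $x=h(u)$ and let $z$ witness $C\Un A$ at $x$. For (S), put $z=h(v)$
and let $x$ witness $C\Si A$ at $z$. Choose the premise for the type of the
witness. In both cases the rule produces a path of four nodes with signs
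$0,1,-1,0$, which we send to $x,x,z,z$. The outer edges satisfy (R1) by their
signs. The middle edge is the only new tight path, and it satisfies (R2) by the
choice of the witness.
\end{proof}

\section{The embedding order}

The side conditions of the rules mention only labels and the relations $\prec$
and $\ll$. We compare trees by maps that preserve exactly these data.

\subsection{Embeddings and rules}

\begin{definition}[Embedding]
Write $S\preceq T$ if some map from the nodes of $S$ to the nodes of $T$
preserves labels, $\prec$, and $\ll$. Write $S\preceq_0T$ if some such map also
sends the root to the root.
\end{definition}

Equivalently, the map preserves labels, sends each edge to a non-empty descending
path, and sends each tight edge to a tight path. Unlike the homeomorphic
embeddings of~\cite{Piazza}, it need not be injective. Both relations are
decidable quasi-orders, and $T_v\preceq T$ for every node $v$. The operations
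$\ell[\cdot]$ and $\ell\langle\cdot\rangle$ are monotone for $\preceq_0$.

\begin{lemma}[Lifting an inference]\label{lem:lifting}
Let $S\preceq T$. For each inference with conclusion $S$ and premises
$P_1,\dots,P_k$, there is one with conclusion $T$ and premises $Q_1,\dots,Q_k$
such that $P_j\preceq Q_j$ for all $j$. Hence refutability is upward closed under
$\preceq$.
\end{lemma}

\begin{proof}
Let $f$ be the embedding. Apply the same rule, with the same formulae, at the
images of the active nodes. The side conditions are preserved, and the premises
are indexed by the same types. Map $P_j$ to $Q_j$ by $f$ on old nodes, and send
new nodes to the corresponding new nodes. Since $f$ maps $S_v$ into $T_{f(v)}$
and root to root, it also induces a map between the copied subtrees. Every edge
is sent to a path of the required kind. The last assertion follows by induction
on refutations.
\end{proof}

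\subsection{Kruskal's theorem and ascending chains}

An infinite sequence in a quasi-order is \emph{bad} if no term is below a later
term. A \emph{well-quasi-order} (wqo) is a quasi-order without bad sequences. We
use two classical results. By Higman's theorem~\cite{Higman}, the finite subsets
of a wqo form a wqo when $X\leq Y$ means that every member of $X$ is below a
member of $Y$. By Kruskal's theorem~\cite{Kruskal}, every infinite sequence of
finite rooted trees labelled in a wqo has a term that maps into a later term,
preserving proper ancestry and weakly increasing the labels.

The restriction on tight edges is a two-level form of Friedman's gap
condition~\cite{Simpson}. It can be handled directly by the minimal bad sequence
argument of Nash-Williams~\cite{NW}.

\begin{lemma}[Well-quasi-ordering]\label{lem:wqo}
The relation $\preceq$ is a wqo on trees.
\end{lemma}

\begin{proof}
Otherwise choose a bad sequence $T_0,T_1,\dots$ in which each $T_n$ has least
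size among the trees that continue $T_0,\dots,T_{n-1}$ in some bad sequence. Let
$\mathcal S$ be the set of all subtrees of the $T_n$ at non-root nodes.

The set $\mathcal S$ is a wqo. For suppose that $S_0,S_1,\dots$ is bad, where
$S_j$ is a proper subtree of $T_{n_j}$. After dropping an initial segment, we may
assume that $n_0$ is the least of the $n_j$. Since $S_j\preceq T_{n_j}$, the
sequence $T_0,\dots,T_{n_0-1},S_0,S_1,\dots$ is bad. This contradicts the choice
of $T_{n_0}$.

The \emph{core} of $T_n$ consists of its root and the nodes reached from the root
by tight paths. Decorate each core node with its label and with the finite set of
subtrees attached to it by loose edges. Compare labels by equality and these
subsets of $\mathcal S$ as in Higman's theorem. There are finitely many labels,
so the decorations form a wqo. Kruskal's theorem gives $i<j$ and a map $f$ from
the core of $T_i$ to the core of $T_j$. It sends edges to tight paths, because
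all core edges are tight. Each subtree loosely attached to a core node $u$ embeds
into a subtree attached to $f(u)$. These embeddings extend $f$ to a witness of
$T_i\preceq T_j$, a contradiction.
\end{proof}

\begin{proposition}[Ascending chains]\label{prop:acc}
There is no infinite strictly increasing sequence of $\preceq$-upward-closed sets
of trees.
\end{proposition}

\begin{proof}
Given such a sequence $(X_n)$, choose $T_n\in X_{n+1}\setminus X_n$. If $i<j$ and
$T_i\preceq T_j$, then $T_j\in X_{i+1}\subseteq X_j$, which is false. So $(T_n)$
would be bad.
\end{proof}

\section{Completeness}

Different copies of a subtree may be extended in different ways. A model needs
one intermediate point that suits the whole future of the later point. We obtain
it by passing to directed sets of trees.

\subsection{Worlds}

Let $\mathcal N$ be the set of trees that are not refutable. It is downward
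closed under $\preceq$ by Lemma~\ref{lem:lifting}. Every inference with
conclusion in $\mathcal N$ has a premise in $\mathcal N$.

In this section, \emph{directed} and \emph{downward closed} refer to $\preceq_0$,
and directed sets are non-empty. If $S$ and $T$ have the same root label, let
$S\sqcup T$ be obtained by identifying their roots. It is their least upper
bound. A set $X$ of trees is \emph{closed} if it is downward closed and every
inference by (L), (T), or (U) with conclusion in $X$ has a premise in $X$.

A \emph{world} is a closed directed subset of $\mathcal N$. All members of a
world $I$ have the same root label $\ell_I$. The type $a_I$, guard, and sign of
$I$ are those of $\ell_I$.

\begin{lemma}[Extension]\label{lem:extension}
If $X\subseteq\mathcal N$ is closed and $Y\subseteq X$ is directed, there is a
world $J$ with $Y\subseteq J\subseteq X$.
\end{lemma}

\begin{proof}
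By Zorn's lemma, take a maximal directed $J$ with $Y\subseteq J\subseteq X$. By
maximality it is downward closed. Let $P$ be a tree with the root label of $J$.
If $P\sqcup S\in X$ for all $S\in J$, then adding these trees to $J$ gives a
directed subset of $X$, and so $P\in J$.

Consider an inference by (L), (T), or (U) with conclusion $T\in J$ and premises
$P_1,\dots,P_k$, and suppose that no $P_j$ is in $J$. Choose $S_j\in J$ with
$P_j\sqcup S_j\notin X$, and $S\in J$ above all the $S_j$. Then
$T\sqcup S\in J$. The same rule applies to $T\sqcup S$, with premises
$P_j\sqcup S$, because these rules never copy the root. One of these premises is
in $X$. Downward closure then gives $P_j\sqcup S_j\in X$, a contradiction.
\end{proof}

For worlds $I,J$ put
\[
 I\lo J\iff\forall T\in J\ (\ell_I[T]\in I),
 \qquad
 I\ti J\iff\forall T\in J\ (\ell_I\langle T\rangle\in I).
\]
We have $\ell[T]\preceq_0\ell\langle T\rangle$, as well as
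$\ell[T]\preceq_0\ell[\ell'[T]]$ and
$\ell\langle T\rangle\preceq_0\ell\langle\ell'\langle T\rangle\rangle$. Hence
$\ti$ is contained in $\lo$, and both relations are transitive.

\begin{lemma}[Successors]\label{lem:successor}
Let $I$ be a world and $Y$ a directed set. If $\ell_I[T]\in I$ for all $T\in Y$,
there is a world $J\supseteq Y$ with $I\lo J$. The same holds with
$\ell_I\langle T\rangle$ and $\ti$.
\end{lemma}

\begin{proof}
The set $X=\{T:\ell_I[T]\in I\}$ is downward closed, and it is contained in
$\mathcal N$ because $T\preceq\ell_I[T]$. An inference by (L), (T), or (U) on $T$
with premises $P_j$ is also an inference on $\ell_I[T]$ with premises
$\ell_I[P_j]$. So $X$ is closed, and Lemma~\ref{lem:extension} applies. The tight
case is identical.
\end{proof}

Let $I,J$ be worlds of sign $0$. A \emph{$C$-bridge} from $I$ to $J$ is a pair of
worlds $I^+,J^-$ such that
\[
 I\lo I^+\ti J^-\lo J,\qquad a_{I^+}=a_I,\qquad a_{J^-}=a_J,
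\]
and $I^+$ has guard $C$.

\begin{lemma}[Witnesses]\label{lem:witness}
Let $I,J$ be worlds.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If $I\lo J$, both have sign $0$, and $B\in D(a_I,a_J)$, then
$I\lo K\lo J$ for a world $K$ of sign $0$ with $B\notin a_K$.
\item If $I\ti J$, $I$ has guard $C$, and $B\in D(a_I,a_J)$, then
$I\ti K\ti J$ for a world $K$ of sign $0$ and guard $C$ with $C\in a_K$ and
$B\notin a_K$.
\item If $I$ has sign $0$ and $C\Un A\in a_I$, there is a $C$-bridge from $I$ to
a world whose type contains $A$.
\item If $J$ has sign $0$ and $C\Si A\in a_J$, there is a $C$-bridge to $J$ from
a world whose type contains $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $T\in J$ and apply (L) to the root of $\ell_I[T]\in I$ and its
child. By downward closure, $\ell_I[c^0[T]]\in I$ for some type $c$ omitting $B$.
A single $c$ works for all $T\in J$. Otherwise we could choose a counterexample
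for each of the finitely many $c$, and no $c$ would work for a common upper bound
of them in $J$. Apply Lemma~\ref{lem:successor} to the directed set
$\{c^0[T]:T\in J\}$. The resulting world $K$ satisfies $I\lo K$, and $K\lo J$
because $K$ contains that set. Part (ii) is proved in the same way with (T) and
tight edges.

For (iii), the one-node tree $\ell_I$ is in $I$. By (U),
$\ell_I[G_C(a_I,b^0)]\in I$ for some $b$ containing $A$. Apply
Lemma~\ref{lem:successor} three times, to the singletons $\{G_C(a_I,b^0)\}$,
$\{b^-[b^0]\}$, and $\{b^0\}$.

For (iv), apply (S) at the root of each $T\in J$. As in (i), there is a single
type $a$ containing $A$ such that $a^0[G_C(a,T)]\in\mathcal N$ for all $T\in J$.
By Lemma~\ref{lem:extension}, some world $I'$ contains all these trees. Two
applications of Lemma~\ref{lem:successor} give $I'\lo I^+\ti J^-$, where $I^+$
contains every $G_C(a,T)$ and $J^-$ contains every $a_J^-[T]$ with $T\in J$. The
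last condition says that $J^-\lo J$.
\end{proof}

\subsection{From worlds to a partial order}

The relation $\lo$ may put too many worlds between the ends of a bridge. We
therefore build the model point by point, in the manner of Burgess and
Xu~\cite{Burgess,Xu}.

\begin{theorem}[Completeness]\label{thm:complete}
The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item $A_0$ is true at a point of an $H$-model.
\item The tree $a^0$ is not refutable for some type $a$ containing $A_0$.
\item $A_0$ is true at a point of an $H$-model on a strict partial order.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:sound} shows that (i) implies (ii), and (iii) plainly implies
(i). Assume (ii).

A \emph{chronicle} is a finite strict partial order with a world $I_x$ of sign
$0$ at each point $x$, together with a finite set of \emph{promises}. A promise
consists of points $x<z$, a formula $C$, and a $C$-bridge $J_x,J_z$ from $I_x$ to
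$I_z$. Its interval is $\{y:x\leq y\leq z\}$. Relative to this promise, put
$J_y=I_y$ for $x<y<z$. We require the following.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item If $y<y'$, then $I_y\lo I_{y'}$.
\item For each promise as above, $J_y\ti J_{y'}$ whenever $x\leq y<y'\leq z$.
Moreover, if $x<y<z$, then $I_y$ has guard $C$ and its type contains $C$.
\item The intervals of two different promises share at most one point.
\end{enumerate}
Write $a_x$ for the type of $I_x$. We start with a single point, carrying a world
that contains $a^0$; it exists by Lemma~\ref{lem:extension}. There are three ways
to extend a chronicle. None changes the order on the old points.

If $C\Un A\in a_x$, add a point $z$ lying above exactly the points $w\leq x$.
Take its world and a promise on $(x,z)$ from Lemma~\ref{lem:witness}(iii).
Condition (C1) follows from transitivity of $\lo$. The new interval is $\{x,z\}$,
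and the old intervals are unchanged because $z$ is maximal. So (C2) and (C3)
hold. A formula $C\Si A\in a_z$ is treated symmetrically, using
Lemma~\ref{lem:witness}(iv).

If $x<z$ and $B\in D(a_x,a_z)$, add a point $y$ lying above exactly the points
$w\leq x$ and below exactly the points $w\geq z$. It enters the interval of a
promise exactly when that interval contains both $x$ and $z$. By (C3) there is at
most one such promise, so (C3) is preserved. If there is none, take $I_y$ from
Lemma~\ref{lem:witness}(i). If there is one, with formula $C$, then relative to
it $J_x\ti J_z$, the world $J_x$ has guard $C$, and $J_x,J_z$ have types
$a_x,a_z$. Take $I_y$ with $J_x\ti I_y\ti J_z$ from Lemma~\ref{lem:witness}(ii).
Transitivity of $\ti$ gives (C2). Either $I_x=J_x$ or $I_x\lo J_x$, and either
$J_z=I_z$ or $J_z\lo I_z$. Thus $I_x\lo I_y\lo I_z$ in both cases, which gives
(C1). In both cases $B\notin a_y$.

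Perform these extensions fairly, so that every requirement that arises is
eventually treated. The union is a strict partial order. Make $p$ true at $x$
when $p\in a_x$. We show by induction that a formula of $\Phi$ is true at $x$
exactly when it belongs to $a_x$. The Boolean cases hold by the definition of a
type. If $C\Un A\in a_x$, some promise on a pair $(x,z)$ has formula $C$ and
$A\in a_z$. By (C2), every point ever placed between $x$ and $z$ has $C$ in its
type. Hence $x\Vdash C\Un A$. If $B\Un A\in\Phi\setminus a_x$, $x<z$, and
$z\Vdash A$, then $B\in D(a_x,a_z)$. A point falsifying $B$ was therefore placed
between $x$ and $z$, and $x\nVdash B\Un A$. Since is symmetric. Every type
contains $H$, and the first point satisfies $A_0$.
\end{proof}

\section{Finite support and backward closure}

It remains to decide refutability. For a set $X$ of trees, let $\Up X$ be its
upward closure under $\preceq$, and let $\Pre(X)$ be the set of conclusions of
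inferences all of whose premises lie in $X$. By Lemma~\ref{lem:lifting},
$\Pre(X)$ is upward closed when $X$ is. A \emph{basis} of $X$ is a set
$\mathcal B$ with $X=\Up\mathcal B$.

\subsection{Finite support}

Let $M$ be a set of nodes of $T$ containing the root. The \emph{restriction}
$T|M$ has node set $M$ and the inherited labels. The parent of $v$ is its nearest
proper ancestor $u$ in $M$, and the edge between them is tight exactly when
$u\ll v$ in $T$. The relations $\prec$ and $\ll$ of $T|M$ are the restrictions of
those of $T$. Hence $T|M\preceq T$, and an embedding into $T$ with image in $M$
is an embedding into $T|M$.

The next lemma corresponds to Piazza's finite-support lemma. We must also trace
copied nodes back to their originals. On the other hand, our embeddings do not
require branch points to be kept.

\begin{lemma}[Finite support]\label{lem:support}
Suppose that an inference has conclusion $T$ and premises $P_1,\dots,P_k$, and
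that $E_j\preceq P_j$ for each $j$. Then some inference has a conclusion
$T'\preceq T$ and premises $P'_1,\dots,P'_k$ with $E_j\preceq P'_j$ for each $j$
and
\[
 |T'|\leq3+\sum_{j=1}^k|E_j|.
\]
\end{lemma}

\begin{proof}
Each node of $P_j$ is a node of $T$, a copy of a node of $T$, or one of the at
most three new nodes supplied by the rule. In the first two cases it has an
\emph{origin} in $T$. Fix embeddings of the $E_j$ into the $P_j$. Let $M$ consist
of the root of $T$, the active nodes, and the origins of the nodes in the images
of these embeddings. Then $T'=T|M$ satisfies the bound.

The active nodes survive with their labels and their relations $\prec$ and $\ll$.
So the same rule applies to $T'$, with premises $P'_j$ indexed by the same types.
Let $M_j$ consist of the new nodes of $P_j$ and the nodes whose origin is in $M$.
It contains the root of $P_j$. The node at which material is attached and the
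root of the copied subtree, whenever present, have active origins. Hence the
restriction leaves the edges supplied by the rule intact, and $P'_j=P_j|M_j$. The
image of $E_j$ lies in $M_j$, so $E_j\preceq P'_j$.
\end{proof}

\begin{lemma}[Predecessor bases]\label{lem:pre}
From a finite set $\mathcal B$ of trees one can compute a finite basis of
$\Pre(\Up\mathcal B)$.
\end{lemma}

\begin{proof}
Let $t$ be the number of types, and let $s$ be the largest size of a member of
$\mathcal B$, or $0$ if $\mathcal B$ is empty. An inference has at most $t$
premises. By Lemma~\ref{lem:support}, the members of $\Pre(\Up\mathcal B)$ with
at most $3+ts$ nodes form a basis. Up to isomorphism there are finitely many
trees of that size. For each of them, list the finitely many inferences with that
conclusion, and test whether every premise lies above a member of $\mathcal B$.
\end{proof}

\subsection{Stabilisation}

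\begin{theorem}[Decidability of Since and Until]\label{thm:main}
Transitive frames and strict partial orders have the same logic of Since and
Until. Satisfiability in this logic is decidable, also under a global assumption.
\end{theorem}

\begin{proof}
The first assertion is part of Theorem~\ref{thm:complete}. Given $A_0$ and $H$,
put
\[
 X_0=\varnothing,\qquad X_{n+1}=X_n\cup\Pre(X_n).
\]
These sets are upward closed, and their union is the set of refutable trees. The
algorithm proceeds as follows.
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item Compute finite bases $\mathcal B_n$ of the sets $X_n$ successively, using
Lemma~\ref{lem:pre}.
\item Stop at the first $N$ for which each member of $\mathcal B_{N+1}$ lies
above a member of $\mathcal B_N$.
\item Accept if $a^0\notin\Up\mathcal B_N$ for some type $a$ containing $A_0$.
\end{enumerate}
The test in (2) says that $X_{N+1}=X_N$, and it eventually succeeds by
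Proposition~\ref{prop:acc}. All later stages then equal $X_N$, so $X_N$ is the
set of refutable trees. The answer is correct by Theorem~\ref{thm:complete}.
\end{proof}

Global assumptions cover further classes of frames. For example,
$\neg(\neg\top\Un\top)$ is true everywhere exactly when the order is dense. The
logic of dense strict partial orders is therefore decidable as well.

\section{The lower bound}

A demand relates two points at any distance, so it behaves like a reading head
that may skip letters. We use demands to make one row of points read and rewrite
another. Old rows remain in the model. To keep them from being read again, we
alternate the direction of the rows and number them modulo $4$.

Throughout this section, fix $2\leq m<n$ and put $d=n-m$. Congruences are modulo
$d$. For Until alone, the case $m=2$, $n=3$ suffices, and the congruences can be
ignored.

\subsection{Lossy channels and sweepers}

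A \emph{lossy channel system} has disjoint finite sets $Q$ of states and $\Gamma$
of messages, states $q_0,q_f\in Q$, and a finite set $\Delta$ of transitions. A
configuration is a word $qw$ with $q\in Q$ and $w\in\Gamma^*$. A transition
$(q,!a,q')$ leads from $qw$ to $q'wa$, and a transition $(q,?a,q')$ leads from
$qaw$ to $q'w$. Any message may also be deleted at any time. We call $q_f$
\emph{reachable} if some configuration $q_fw$ is reachable from $q_0$.

Chambart and Schnoebelen~\cite{CS} proved that this reachability problem is hard
for $\HAck$; see Schmitz~\cite{Schmitz} for the class. It is closed under
complement, and a problem hard for it cannot be decided in multiply recursive
time. Lossy channels were used for modal lower bounds, in a different setting,
in~\cite{GKWZ}.

Fix such a system. Subwords are scattered subwords, and $\rev$ denotes reversal.
The letters of $\Sigma=Q\cup\Gamma$ are \emph{payload}, and those of
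$F=\Delta\cup\{\iota,\kappa,\sigma\}$ are \emph{fuel}. Write $\pi(u)$ for the
word $u$ with its fuel erased. Fuel will resolve nondeterministic choices and pay
for the shortening of rows.

We define two deterministic machines $\mathcal A_0,\mathcal A_1$, called
\emph{sweepers}. A sweeper reads its input in blocks. On the last letter of a
block it may print one letter and change its mode. The modes of $\mathcal A_0$
are $\mathsf{start}$, which is initial, $\mathsf{end}$, and the transitions
$\tau\in\Delta$. Its blocks are as follows.
\[
\begin{array}{l|l|l|l|l}
\text{mode}&\text{block}&\text{prints}&\text{next mode}&\text{condition}\\\hline
\text{any}&\iota&\text{nothing}&\text{same}&\\
\text{any}&\kappa x&x&\text{same}&x\in F\\
\mathsf{start}&\sigma\iota&q_0&\mathsf{end}&\\
\mathsf{start}&\tau q&q'&\tau&\tau=(q,!a,q')\\
\mathsf{start}&\tau qa&q'&\tau&\tau=(q,?a,q')\\
\tau&\kappa b&b&\tau&b\in\Gamma\\
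\tau&\tau\iota&a&\mathsf{end}&\tau=(q,!a,q')
\end{array}
\]
The sweeper $\mathcal A_1$ only copies. It has one mode, the block $\iota$, which
prints nothing, and a block $\kappa x$ printing $x$ for each $x\in F\cup\Sigma$.

In each mode the blocks form a prefix code. A sweeper is therefore a partial
deterministic automaton of polynomial size. Its states are an initial state
$\ast$ and the pairs consisting of a mode and a non-empty prefix of one of its
blocks. We write $p\cdot u$ for the state reached from $p$ on $u$, and call $u$
an \emph{input} if $\ast\cdot u$ is defined. A state \emph{prints} $x$ if it
completes a block that prints $x$.

A \emph{phase} is an element $i$ of $\mathbb Z/4\mathbb Z$. Let $\mathcal A_i$ be
$\mathcal A_0$ or $\mathcal A_1$ according to the parity of $i$. For even $i$,
let $\mathcal C_i$ be the set of subwords of reachable configurations. For odd
$i$, let it be the set of their reversals.

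\begin{lemma}\label{lem:sweeper}
The sweepers have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item Neither $\ast$ nor an immediate successor of $\ast$ prints, and no
transition joins two printing states.
\item No input contains the same payload letter twice in succession.
\item If $u$ is an input of $\mathcal A_i$ and $\pi(u)\in\mathcal C_i$, then the
payload printed on $u$ is in $\mathcal C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Printing blocks have length at least two, which gives (i). Every block starts
with fuel, and $Q\cap\Gamma=\varnothing$, which gives (ii). Part (iii) is clear
for $\mathcal A_1$. For $\mathcal A_0$, the printed payload is empty or $q_0$
unless a mode $\tau$ is entered. If $\tau=(q,!a,q')$, the sweeper reads $qw$ and
prints $q'w$ or $q'wa$. If $\tau=(q,?a,q')$, it reads $qaw$ and prints $q'w$.
Since messages can be lost, the word read is a reachable configuration. The word
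printed is a subword of its $\tau$-successor.
\end{proof}

\subsection{Forcing a computation}

Take a propositional variable $[i,p]$ for each phase $i$ and each state $p$ of
$\mathcal A_i$, and identify $[i,\ast]$ with $[i+2,\ast]$. A \emph{reading
triple} of phase $i+1$ is a triple
\[
 (\alpha,\beta,\gamma)=\bigl([i+1,p],\ [i,p'],\ [i+1,p\cdot x]\bigr)
\]
in which $p'$ prints $x$ and $p\cdot x$ is defined. Given a Kripke model with an
arbitrary accessibility relation $R$, let $R_i$ be $R$ for even $i$ and its
converse for odd $i$. Consider the following conditions.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item Some point satisfies $[0,\ast]$. No point satisfies a variable $[i,p]$ in
which $p$ prints $q_f$.
\item Each point satisfying $[0,p]$ has an $R$-successor satisfying
$[0,p\cdot x]$, for every $x\in F$ with $p\cdot x$ defined. It also has an
$R^l$-successor satisfying $[1,\ast]$, for every $l$ with $m<l\leq n$.
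\item Let $(\alpha,\beta,\gamma)$ be a reading triple of phase $i+1$. If
$y\Vdash\alpha$, $z\Vdash\beta$, and $yR_{i+1}^kz$ for some $k\geq m$ with
$k\equiv m$, then some $y'\Vdash\gamma$ satisfies
$y\,R_{i+1}\,y'\,R_{i+1}^{m-1}\,z$.
\end{enumerate}

\begin{lemma}[Simulation]\label{lem:simulation}
If some model satisfies \textup{(G1)--(G3)}, then $q_f$ is not reachable.
\end{lemma}

\begin{proof}
A \emph{track} of phase $i$ for a non-empty input $x_1\cdots x_k$ of
$\mathcal A_i$ consists of points $y_0,\dots,y_k,e$ such that
\[
 y_j\Vdash[i,\ast\cdot x_1\cdots x_j],\qquad e\Vdash[i+1,\ast],\qquad
 y_0\,R_i\,y_1\,R_i\cdots R_i\,y_k\,R_i^l\,e
\]
for some $l\geq m-1$ with $k+l\equiv0$. Call $w\in\Sigma^*$ \emph{available} in
phase $i$ if every non-empty input of $\mathcal A_i$ with payload $w$ has a track
of phase $i$. By (G1) and (G2), the empty word is available in phase $0$. Say
that $\mathcal A_i$ \emph{turns $w$ into} $w'\in\Sigma^*$ if some sequence of
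complete blocks has payload $w$ and prints exactly $w'$.

\smallskip
\emph{Claim.} If $w$ is available in phase $i$ and $\mathcal A_i$ turns $w$ into
$w'$, then every subword of $\rev(w')$ is available in phase $i+1$.
\smallskip

Let $x_1\cdots x_s$ be a non-empty input of $\mathcal A_{i+1}$ whose payload is a
subword of $\rev(w')$. Start with blocks turning $w$ into $w'$. Insert blocks
$\kappa x$ with $x\in F$ so that $x_s\cdots x_1$ becomes a subword of the printed
word. Let $j_t$ be the input position at which the chosen occurrence of $x_t$ is
printed; thus $j_1>\dots>j_s$. Working from left to right, insert blocks $\iota$
to arrange that
\[
 j_t\equiv1-m-t\qquad(1\leq t\leq s),
\]
and append one more $\iota$. None of these insertions changes the modes or the
payload. The resulting input therefore has a track $y_0,\dots,y_k,e$, with $l$ as
above and $j_1<k$.

Put $y'_0=e$. For $t=1,\dots,s$ we find a point
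$y'_t\Vdash[i+1,\ast\cdot x_1\cdots x_t]$ with
\[
 y'_{t-1}\,R_{i+1}\,y'_t\,R_{i+1}^{m-1}\,y_{j_t}.
\]
Recall that $R_{i+1}$ is the converse of $R_i$. So there is an $R_{i+1}$-path
from $y'_{t-1}$ to $y_{j_t}$, of length $l+k-j_1$ if $t=1$ and of length
$m-1+j_{t-1}-j_t$ if $t>1$. Either length is at least $m$ and congruent to $m$.
Since the state at $y_{j_t}$ prints $x_t$, (G3) supplies $y'_t$. Finally, there
is an $R_{i+1}$-path of length $m-1+j_s$ from $y'_s$ to $y_0$. We have
$s+m-1+j_s\equiv0$, and $y_0$ satisfies $[i,\ast]=[i+2,\ast]$. Thus
$y'_0,\dots,y'_s,y_0$ is a track, and the claim is proved.

Call $c\in\Sigma^*$ \emph{produced} if, for some even $i$, the sweeper
$\mathcal A_i$ turns a word available in phase $i$ into a word having $c$ as a
subword. By the claim, $\rev(c)$ is then available in phase $i+1$. Since
$\mathcal A_{i+1}$ turns every payload word into itself, $c$ is available in
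phase $i+2$.

The word $q_0$ is produced by the block $\sigma\iota$. Produced words are closed
under subwords, and $\mathcal A_0$ turns a configuration into its successor under
any applicable transition. Hence every reachable configuration is produced. If
$q_f$ were reachable, the word $q_f$ would be available in an odd phase. A track
for the input $\kappa q_f$ would then contradict (G1).
\end{proof}

\subsection{The model of all computations}

\begin{lemma}[Model construction]\label{lem:model}
If $q_f$ is not reachable, there is an acyclic model satisfying \textup{(G1)},
\textup{(G2)}, and the following. Let $(\alpha,\beta,\gamma)$ be a reading triple
of phase $i+1$, and suppose that $y\Vdash\alpha$, $z\Vdash\beta$, and
$yR_{i+1}^+z$. Then
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item there is an $R_{i+1}$-path of length $m$ from $y$ to $z$;
\item on every such path, the point following $y$ satisfies $\gamma$.
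\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{main points} are the pairs $(i,u)$ in which $u$ is an input of
$\mathcal A_i$ and $\pi(u)\in\mathcal C_i$. We identify $(i,\varepsilon)$ with
$(i+2,\varepsilon)$ and call the two resulting points \emph{anchors}. The point
$(i,u)$ satisfies the variable $[i,\ast\cdot u]$ and no other.

Say that a word $u$ \emph{fits after} $(i,v)$ if there is a main point $(i,vv')$
such that $\rev(\pi(u))$ is a subword of what $\mathcal A_i$ prints during the
part $v'$ of the input $vv'$. The relation $R$ consists of three kinds of path.
Their interior points are fresh and satisfy no variables.
\begin{itemize}[leftmargin=2em]
\item A \emph{step} is an $R_i$-edge between main points, from $(i,u)$ to
$(i,ux)$.
\item A \emph{link} is an $R_{i+1}$-path of length $m-1$ from its \emph{reader}
$(i+1,ux)$ to its \emph{source} $(i,v)$. It is present whenever $(i,v)$ is a main
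point, $\ast\cdot v$ prints $x$, the word $ux$ is an input of $\mathcal A_{i+1}$,
and $u$ fits after $(i,v)$.
\item For each $l$ with $m<l\leq n$, a \emph{long path} of length $l$ leads along
$R$ from each main point of phase $0$ to the odd anchor.
\end{itemize}
The reader of a link is indeed a main point. For $\rev(\pi(ux))$ is a subword of
the payload printed on $vv'$, and so $\pi(ux)\in\mathcal C_{i+1}$ by
Lemma~\ref{lem:sweeper}(iii). The same lemma gives (G1), and (G2) holds by
construction.

Along $R$, steps lengthen the word in even phases and shorten it in odd phases.
Links and long paths lead from even phases to odd ones. Hence the model is
acyclic, and a path between main points of different parity uses exactly one link
or long path. No link has an anchor as an endpoint. Since phases are taken modulo
$4$, a link between phases $i+1$ and $i$ has its reader in phase $i+1$.

Now write $y=(i+1,u)$ and $z=(i,v)$, and let $x$ be the letter printed by
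$\ast\cdot v$. Then $v\neq\varepsilon$, and $ux$ is an input of
$\mathcal A_{i+1}$.

For (a) it suffices to show that $u$ fits after $(i,v)$, since a step then leads
to $(i+1,ux)$ and a link continues to $z$. This is trivial if $u=\varepsilon$.
Otherwise a path from $y$ to $z$ uses a link from some $(i+1,u_1x_1)$ to some
$(i,v_1)$, where $u$ is a prefix of $u_1x_1$ and $v$ is a prefix of $v_1$. The
word $u_1$ fits after $(i,v_1)$, and hence after $(i,v)$. If $u$ is a prefix of
$u_1$, we are done. Suppose that $u=u_1x_1$. If $v\neq v_1$, the letter $x_1$ is
printed at the end of $v_1$, after $v$ and before the letters used to fit $u_1$.
So $u$ fits after $(i,v)$. If $v=v_1$, then $x=x_1$ and the input $ux$ ends in
$xx$. By Lemma~\ref{lem:sweeper}(ii), $x$ is fuel. Thus $\pi(u)=\pi(u_1)$, and
again $u$ fits.

For (b), a path of length $m$ cannot use a long path. It therefore consists of
one link and one step. If the link came first, its source would be a printing
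point joined by a step to the printing point $z$, contrary to
Lemma~\ref{lem:sweeper}(i). So the step comes first. It leads to a point
$(j,ux')$, where $j=i+1$, or possibly $j=i-1$ if $y$ is an anchor. If $j=i-1$,
then $(i-1,x')$ is the source of the link and must print, again contrary to
Lemma~\ref{lem:sweeper}(i). Hence $(i+1,ux')$ is the reader of a link with source
$z$. It follows that $x'=x$, and this point satisfies $\gamma$.
\end{proof}

\subsection{The two reductions}

Let $\theta_0$ be the conjunction of the formulae
\[
 \neg[i,p],\qquad [0,p]\to\Diamond[0,p\cdot x],\qquad
 [0,p]\to\Diamond^l[1,\ast],
\]
where $p$ prints $q_f$ in the first family, and the other two families range as
in (G2).

\begin{theorem}[Hardness of Until]\label{thm:until-hard}
Satisfiability over transitive frames, and over strict partial orders, is
$\HAck$-hard for formulae whose only temporal connective is Until.
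\end{theorem}

\begin{proof}
Take $m=2$ and $n=3$. Obtain $\theta$ from $\theta_0$ by adding, for each reading
triple $(\alpha,\beta,\gamma)$, the conjunct
\[
 \alpha\to\neg(\neg\gamma\Un\beta)\quad\text{if its phase is even},\qquad
 \beta\to\neg(\neg\gamma\Un\alpha)\quad\text{if its phase is odd}.
\]
The formula $\varphi=[0,\ast]\wedge\theta\wedge\Box\theta$ is computable in
polynomial time.

Suppose that $\varphi$ holds at a point of a transitive model. This point and its
successors form a model of (G1)--(G3), with $R$ read as $<$. By
Lemma~\ref{lem:simulation}, $q_f$ is not reachable. Conversely, if $q_f$ is not
reachable, order the model of Lemma~\ref{lem:model} by $R^+$. This is a strict
partial order. The formula $\theta_0$ remains true everywhere, and (a) and (b)
supply the intermediate points required by the added conjuncts. So $\varphi$
holds at the even anchor.
\end{proof}

In the next theorem, $\Box$ and $\Diamond$ are the ordinary modalities for $R$.

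\begin{theorem}[Hardness of pretransitive logics]\label{thm:modal-hard}
Let $2\leq m<n$. Every modal logic that contains $\Kmn$ and is valid on all
frames with $R^+\subseteq R^m$ is $\HAck$-hard. In particular, so is $\Kmn$.
\end{theorem}

\begin{proof}
Obtain $\theta$ from $\theta_0$ by adding, for each reading triple, the conjunct
\begin{align*}
 \alpha&\to\Box(\Diamond^{m-1}\beta\to\gamma)&&\text{if its phase is even},\\
 \beta&\to\Box^{m-1}(\Diamond\alpha\to\gamma)&&\text{if its phase is odd}.
\end{align*}
These conjuncts are true everywhere exactly when condition (b) of
Lemma~\ref{lem:model} holds. Put
$\varphi=[0,\ast]\wedge\bigwedge_{k<n}\Box^k\theta$. We show that $\neg\varphi$
belongs to the given logic exactly when $q_f$ is reachable.

Suppose that $\neg\varphi$ does not belong to it. By Sahlqvist's completeness
theorem for $\Kmn$ (see~\cite{CZ}), $\varphi$ holds at the root of a generated
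model with $R^n\subseteq R^m$. Every point is reached in fewer than $n$ steps, so
$\theta$ holds everywhere. Moreover, $R^k\subseteq R^m$ whenever $k\geq m$ and
$k\equiv m$. Together with (b), this gives (G3). Conditions (G1) and (G2) also
hold, so $q_f$ is not reachable.

Conversely, suppose that $q_f$ is not reachable, and start from the model of
Lemma~\ref{lem:model}. Join each pair in $R^+\setminus R^m$ by a fresh path of
length $m$ whose interior points satisfy no variables. Repeat this $\omega$
times. The union satisfies $R^+\subseteq R^m$.

Each round leaves reachability between old points unchanged. A path of length $m$
between old points that uses a fresh path must be that fresh path. Hence a pair
already in $R^m$ gains no new path of length $m$. It follows that (a) and (b) are
preserved in each round, and so hold in the union. The same is true of (G1) and
(G2). Thus $\varphi$ holds at the even anchor, and $\neg\varphi$ is not in the
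logic.
\end{proof}

\begin{corollary}[No small countermodels]
Let $2\leq m<n$. There is no multiply recursive function $f$ such that every
non-theorem $A$ of $\Kmn$ fails in a $\Kmn$-frame with at most $f(|A|)$ points.
\end{corollary}

\begin{proof}
Inspecting all models of that size would decide $\Kmn$ in multiply recursive
time, contrary to Theorem~\ref{thm:modal-hard}.
\end{proof}

\section{Conclusion}

Over transitive frames, a demand for an intermediate point depends only on the
types of the two endpoints. It therefore survives when the path between them is
stretched. This makes the refutable trees upward closed, so that Kruskal's
theorem and finite support yield an algorithm. The same insensitivity to distance
lets demands simulate a machine that loses messages, and this rules out every
multiply recursive algorithm.

The two results do not locate the logic exactly in the fast-growing hierarchy.
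The lower bound uses words, whereas the algorithm uses trees, and we have not
proved a matching $\HAck$ upper bound. The calculus also does not treat nominals:
its rules copy points freely, and a named point could not be copied in this way.

\end{document}
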